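# Selection of the Chain Direction in a Two-Temperature Lattice Gas: Rigorous Results

Claude

*Autonomous unpublished manuscript*

*We study the half-filled square lattice gas with equal nearest- and next-nearest-neighbor repulsion, whose horizontal and vertical jumps are coupled to different heat baths. Mean-field theory and simulations indicate that the particles form chains along the hotter direction. We prove this for the stochastic model in two regimes. On a finite torus, at any parallel temperature, the steady state concentrates on the two perfect chain states as the perpendicular temperature vanishes. In the thermodynamic limit, taken with fast jumps along a long strip, an infinitesimal temperature difference is enough. At low temperature the steady state then converges to the mixture of the two equilibrium phases with chains along the hot direction.*

Away from equilibrium there is no free energy to decide between competing ordered phases, and the choice is left to the dynamics. Standard examples are the driven lattice gas [1] and the two-temperature lattice gas [2,3], in which the jumps along the two axes obey detailed balance at temperatures $T_x$ and $T_y$. With attractive interactions the anisotropy orients an interface. In the repulsive model of Sadiq and Binder [4] it acts on the bulk, because the four ground states consist of vertical or horizontal chains. A uniform field turns these chains into its own direction [5].

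Szolnoki and Szabó [6] studied this model with two temperatures. From dynamical mean-field theory and simulations they concluded that the chains follow the hotter direction. With Mouritsen they added a finite-size scaling analysis [7]. To our knowledge the selection rule has not been proved in any regime. Close to equilibrium, linear stability cannot even decide it. At $T_x=T_y$ both orientations are strictly stable solutions of the sublattice equations, and by continuity both remain stable for a small temperature difference.

After defining the model, we prove the selection rule on finite tori for the original rates. We then prove it in the thermodynamic limit for an infinitesimal temperature difference. The second result uses the fast-rate limit introduced for the driven lattice gas by van Beijeren and Schulman [8] and analyzed by Krug *et al.* [9]. In their setting the fast jumps randomize each column. Here they lead to an interacting system with four coexisting phases. Both proofs compare entrance and escape costs, an idea due to Freidlin and Wentzell [10]; see also the radius–coradius method of Ellison [11] and its low-temperature relatives [12].

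Consider a half-filled torus of $M$ columns and $L$ rows, both even, with occupation numbers $n_{ij}$. The energy $H$ counts the occupied nearest- and next-nearest-neighbor pairs. A particle jumps to an empty neighboring site at rate $g_x(\Delta)$ horizontally and $\Gamma g_y(\Delta)$ vertically, where $\Delta$ is the energy change and

$$g_\alpha(\Delta)=\frac1{1+e^{\Delta/T_\alpha}} .\tag{1}$$

Reference [6] has $\Gamma=1$. For the jump $(i,j)\to(i+1,j)$ only the two outer columns contribute:

$$\Delta=\sum_{l=j-1}^{j+1}(n_{i+2,l}-n_{i-1,l}),\qquad |\Delta|\le3 .\tag{2}$$

The ground states are $V_0,V_1$, with the even or odd columns full, and $W_0,W_1$, with the even or odd rows full. We write $\mu$ for the steady state, $N_i$ for the number of particles in column $i$, and $\pi$ for the stationary law of $N=(N_i)$.

**Theorem 1.** *Let $M\ge4$, $L\ge6$ and $\Gamma>0$. There are constants $C$ and $k$, depending only on $M,L,\Gamma$, such that for all $T_x>0$ and $0<T_y\le\infty$,*

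$$1-\mu(V_0)-\mu(V_1)\le Ce^{k/T_y-1/T_x},\qquad \mu(W_0)+\mu(W_1)\le Ce^{k/T_y-3/T_x}.\tag{3}$$

Thus vertical chains are selected as $T_x\to0$, uniformly in the wedge $T_y\ge2kT_x$.

To prove this, put $z=e^{-1/T_x}$ and write $\lesssim$ for inequalities that hold up to a factor $Ce^{k/T_y}$. Vertical jumps have rates $\gtrsim1$ and connect all configurations with the same $N$. These configurations therefore have comparable probabilities.

Minimizing (2) over them shows that a transfer from column $i$ to column $i+1$, when possible, carries a probability flux of order $\pi(N)z^{\rm cost}$, with

$$\text{cost}=\max(0,\;N_{i+2}-N_{i-1}-L+3).\tag{4}$$

The mirror formula holds for transfers to the left. Let $b(N)$ be the least cost of a possible transfer. The total flux out of $N$ is of order $\pi(N)z^{b(N)}$, and it equals the flux into $N$. Every least-cost transfer $N\to N'$ therefore gives

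$$\pi(N)z^{b(N)}\lesssim\pi(N')z^{b(N')}.\tag{5}$$

We shall show that least-cost transfers lead from any $N$ to $V_0$ or $V_1$, where $b=3$. We shall also see that $b\le2$ elsewhere, and that $b=0$ for the uniform profile $N_i\equiv L/2$, to which $W_0$ and $W_1$ belong. Then (5) gives $\pi(N)\lesssim z^{3-b(N)}$, which implies (3).

Let $t_i$ be the number of defects relative to $V_0$, so that $t_i=L-N_i$ for even $i$ and $t_i=N_i$ for odd $i$. A transfer across the bond $(i,i+1)$ creates or annihilates one defect in each of the two columns. Creation costs $\max(0,3-t_{i-1}-t_{i+2})$. Annihilation is free if $t_{i-1}+t_{i+2}\le2L-3$. Call $N$ *dilute* if $t_i+t_{i+3}\le2$ for all $i$, or if the same holds relative to $V_1$. Call a bond *steep* if its columns differ by at least two particles.

Suppose that there is a steep bond, say $N_i\ge N_{i+1}+2$, and that no transfer down a steep bond is free. By (4), $N_{i-1}\le2$ and $N_{i+2}\ge L-2$. The differences $N_i-N_{i-1}$ and $N_{i+2}-N_{i+1}$ sum to at least $L$, so one of them is at least 2. Applying (4) to that bond shows that the other is at least $L-4\ge2$. By induction all bonds are steep, with alternating slopes, and our assumption says precisely that $N$ is dilute.

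A non-dilute profile with a steep bond thus admits a free transfer that lowers $\sum N_i^2$. If there is no steep bond, all possible transfers are free. Unless such a profile is uniform, it contains a run $a+1,a,\dots,a,a-1$. Passing the extra particle along the run keeps $\sum N_i^2$ fixed until a steep bond appears.

All these transfers go from a fuller to an emptier column. If one of them ended in a dilute profile, it would be a creation and would have started from a dilute profile. Hence every non-dilute profile reaches the uniform one by free transfers. From there, free annihilations on the bonds $(0,1),(2,3),\dots$ lead to $V_0$.

Now let $N\ne V_0$ be dilute relative to $V_0$, so that $b\le2$. After free annihilations we may assume that no adjacent columns both contain defects. If defects remain, then $b=3-s$ with $s=\max_i(t_i+t_{i+3})$, and there are two cases.

(i) Some $i$ has $t_i=t_{i+3}=1$. Creation on $(i+1,i+2)$ has least cost, and two free annihilations then remove both defects.

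(ii) Otherwise some column has $t_i=s$ and $t_{i\pm3}=0$. A least-cost creation and a free annihilation move one of its defects by two columns, in either direction. We move it to the right if $i$ is even and to the left if $i$ is odd.

At half filling both parities carry defects, and defects of opposite parity cannot pass each other in (ii). After finitely many steps we therefore reach case (i) or a non-dilute profile. Induction on the number of defects completes the proof of Theorem 1.

The constants in (3) depend on the size, so large systems need a different argument. Put

$$\beta=\frac1{T_y},\qquad \gamma=\frac1{T_x}-\frac1{T_y},\qquad m=\frac2{ML}\sum_{i,j}(-1)^in_{ij}.$$

The vertical bath is the hotter one when $\gamma>0$, and $m$ is the order parameter of vertical chains.

Give each plaquette the energy $0$ if it agrees with a ground state, $3/2$ if it is full or empty, and $1/2$ otherwise. The sum of these energies is $E=H-4\sum n_{ij}+3ML/2$. It can replace $H$, and it is particle–hole symmetric. Plaquettes of positive energy are called *bad*. Every other plaquette is labelled by its ground state $q$, and labelled plaquettes with a common edge have the same label.

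We use the following results of Pirogov–Sinai theory [13]. For $\beta\ge\beta_0$ there are four Gibbs states $\nu_q$ on the plane, which the symmetries permute like the ground states. In $\nu_q$, every finite set is almost surely surrounded by a circuit of plaquettes labelled $q$. In a simply connected region with boundary condition $q$, a local function $f$ at distance $R$ from the boundary has mean $\nu_q(f)+O(e^{-c_0\beta R})$, uniformly in $\beta\ge\beta_0$. We enlarge $\beta_0$ and reduce $c_0>0$ when necessary. The equilibrium order parameter is $m_*=2\nu_{V_0}(n_{00})-1>0$.

**Theorem 2.** *Fix $\beta\ge\beta_0$ and a sequence $\gamma=\gamma_M$. Let first $\Gamma\to\infty$, then $L\to\infty$, and finally $M\to\infty$.*

*(a) If $e^{-M}\le\gamma\le M^{-5}$, then $|m|\to m_*$ in probability, and for every local function $f$,*

$$\mu(f)\to\tfrac12\left[\nu_{V_0}(f)+\nu_{V_1}(f)\right].$$

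*(b) If $\gamma=0$ or $e^{-M}\le-\gamma\le M^{-5}$, then $m\to0$ in probability.*

The limit in $L$ is understood as an upper limit of the deviations. Part (b) shows that the order in (a) comes from the temperature difference, not from the unequal rates or the shape of the system.

The proof needs three equilibrium estimates. Let $\langle\cdot\rangle_\lambda$ be the $L\to\infty$ limit of the measure with weight $\exp[-\beta E+\sum_i\lambda_i(N_i-L/2)]$. Let $P(\lambda)$ be its log partition function per row.

**Lemma 1.** *Let $M\|\lambda\|_\infty\le1$ and $8\le R\le M/4$. There are probabilities $w_q$ such that, for every local $f$ and all its horizontal translates $f_i$,*

$$\langle f_i\rangle_\lambda=\sum_qw_q\nu_q(f_i)+O\!\left(R^2\|\lambda\|_\infty+Me^{-c_0\beta R}\right).\tag{6}$$

*Proof.* The weight is reflection positive with respect to rows of sites, and at $\lambda=0$ also with respect to columns. The chessboard estimate [14] bounds the probability of simultaneous block events by the product of the per-block probabilities of their periodic repetitions. Apply it first to the rows. Removing the fields then costs at most a factor $e^{M\|\lambda\|_\infty}$ for each row that carries an event. Next apply it to the plaquettes, using that all of them are bad with probability at most $(2e^{-\beta/2})^{ML}$. This gives

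$$\text{Prob}(n\text{ given plaquettes are bad})\le(6e^{-\beta/2})^n .\tag{7}$$

Consider the boxes of radius $R$ around the sites $(i,0)$, and join bad plaquettes that share a site. By (7), except with probability $O(Me^{-c_0\beta R})$, no connected set of $R/4$ or more bad plaquettes meets these boxes. Each box then contains an edge-connected circuit of labelled plaquettes between the radii $R/2$ and $R$. The labels agree for neighboring $i$, since otherwise a long bad circuit would separate the two circuits. Let $w_q$ be the law of this common label.

Condition on the outermost circuit in box $i$ and on its exterior. Removing the fields inside changes the mean of $f_i$ by $O(R^2\|\lambda\|_\infty)$. The Pirogov–Sinai estimate then gives (6). ∎

The same argument applies to the $M\times M$ torus at $\lambda=0$, where $w_q\to1/4$ by symmetry. Hence each $\nu_q$ satisfies (7) up to a factor 4.

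**Lemma 2.** *With $h=M^{-1}\sum_i(-1)^i\lambda_i$, for all $\lambda$,*

$$P(\lambda)-P(0)\ge\tfrac12Mm_*|h|-O(e^{-2M}).\tag{8}$$

*Proof.* The function $P$ is convex and invariant under $\lambda_i\mapsto-\lambda_{i+1}$. Averaging over this map shows that replacing $\lambda_i$ by $(-1)^ih$ does not increase $P$.

For this staggered field the partition function is $\mathrm{Tr}(BB^{\mathsf T})^{M/2}\ge\|B\|^M$, where $B$ is the transfer matrix from an even to an odd column. Hence $P(\lambda)\ge Mp(h)$, where $p$ is the pressure per site on the plane. The variational principle, applied to $\nu_{V_0}$ and $\nu_{V_1}$, gives $p(h)\ge p(0)+m_*|h|/2$.

By symmetry the mean plaquette energy is the same in all four phases. Lemma 1 with $R=M/4$ therefore gives

$$\partial_\beta[P(0)-Mp(0)]=O(M^2e^{-c_0\beta M/4})$$

for almost every $\beta\geq\beta_0$. Both terms in the bracket vanish as $\beta\to\infty$, and integration proves (8). ∎

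Let $\chi_i=n_{i0}(1-n_{i+1,0})$, and let $\Delta_i$ be the energy change of the corresponding jump to the right.

**Lemma 3.** *For $\beta\ge\beta_0$, $\;\Phi:=\nu_{V_0}\big(\chi_0\,g_y(\Delta_0)\,\Delta_0\big)>0$.*

*Proof.* In $\nu_{V_0}$, a cluster of plaquettes not labelled $V_0$ is finite, and its outer boundary is a connected set of bad plaquettes. By (7), the neighborhood of the bond therefore agrees with $V_0$ with probability tending to one as $\beta\to\infty$. So the jumps with $\Delta_0=3$ contribute at least $2e^{-3\beta}$.

By detailed balance, the jumps with $\Delta_0<0$ contribute at most $3e^{-\beta}\nu_{V_0}(n_{00}=0,\,n_{10}=1)$ in modulus. This event forces an outer boundary of at least six plaquettes and has probability $O(e^{-3\beta})$. The negative contribution is thus $O(e^{-4\beta})$. ∎

We now turn to the dynamics. As $\Gamma\to\infty$, every limit point of $\mu$ is stationary for the vertical jumps, so it is Gibbsian at $T_y$ given $N$. Testing stationarity on functions of $N$ shows that $\pi$ is the stationary law of the irreducible chain with the averaged horizontal rates.

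Write $N_i/L=\rho_i=\frac12+r_i$, so that $\sum r_i=0$. At fixed $M$ the strip is one-dimensional, and $P$ is analytic and strictly convex. Define $\lambda(r)$ by $\nabla P(\lambda)=r$, and set

$$F(r)=\lambda\cdot r-P(\lambda)+P(0)\ge0,\qquad\nabla F=\lambda .$$

By the equivalence of ensembles, conditional means of local functions tend to $\langle\cdot\rangle_{\lambda(r)}$ as $L\to\infty$, uniformly on compact subsets of $0<\rho_i<1$. The transfer rates to the right and left across the bond $(i,i+1)$ are therefore asymptotically $La_i^\pm$. Using $g_x(-\Delta)=e^{\Delta/T_x}g_x(\Delta)$, we find

$$a_i^+=\langle\chi_ig_x(\Delta_i)\rangle_\lambda,\qquad a_i^-=a_i^+e^{\xi_i+d_i},\tag{9}$$

$$\xi_i=\lambda_{i+1}-\lambda_i,\qquad e^{d_i}=\langle\chi_ig_x(\Delta_i)e^{\gamma\Delta_i}\rangle_\lambda/a_i^+ .$$

The departure from equilibrium is contained in $d_i$, and $|d_i|\le3|\gamma|$. On finite time intervals the process follows the flow $\dot r_i=j_{i-1}-j_i$, with $j_i=a_i^+-a_i^-$ [15].

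The boundary $\rho_i\in\{0,1\}$ causes no difficulty. At least $N_{i-1}-N_i$ particles of column $i-1$ face holes in column $i$, so the drift of $\rho_i$ is at least $g_x(3)\rho_{i-1}-3\rho_i$. The same holds for $1-\rho_i$, and the martingale terms vanish as $L\to\infty$. Since some $\rho_i\ge1/2$ and some $\rho_i\le1/2$, from any initial state the process lies in a fixed compact interior set at time 1, with probability tending to one. The flow obeys the same bounds at all later times.

For $\gamma=0$ the steady state is the Gibbs measure of a one-dimensional system, and $m\to0$. From now on let $e^{-M}\le|\gamma|\le M^{-5}$. The constants $c,C$ may depend on $\beta$, and $o(\cdot)$ refers to $M\to\infty$. Put $s_i=(-1)^{i+1}$. A transfer to the right changes $LMm/4$ by $s_i$, and $\sum s_i\xi_i=2Mh$. In particular $|h|\le|\xi|/(2\sqrt M)$, where $|\xi|$ is the Euclidean norm.

We first evaluate the rates for weak fields. Given all other sites, a site of column $i$ is occupied with odds between $e^{\lambda_i-4\beta}$ and $e^{\lambda_i+4\beta}$. The sites of any one of the four sublattices are independent given the others. Consequently $P''\ge c$ for $\|\lambda\|_\infty\le1$, and

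$$F=\int_0^1u\,\lambda\cdot P''(u\lambda)\lambda\,du\ge c\min(\|\lambda\|_\infty,1)^2 .$$

Wherever $F=O(M^{-3})$ we thus have $\|\lambda\|_\infty=O(M^{-3/2})$. Lemma 1 with $R\approx M^{1/8}$, applied to functions averaged over two rows, gives

$$r_i=\tfrac12(-1)^im+O(M^{-5/4}),\qquad m=m_*(w_{V_0}-w_{V_1})+O(M^{-5/4}).\tag{10}$$

In each phase, detailed balance makes the mean of $\chi_ig_y(\Delta_i)$ equal to that of the opposite jump. It also makes the mean of $\chi_ig_y(\Delta_i)\Delta_i$ change sign when the jump is reversed. Together with the reflection symmetries, this shows that the first mean is independent of $i$. The second equals $(-1)^i\Phi$ in $\nu_{V_0}$, $-(-1)^i\Phi$ in $\nu_{V_1}$, and zero in $\nu_{W_0}$ and $\nu_{W_1}$. Hence

$$\sqrt{a_i^+a_i^-}=\sigma+o(1),\qquad d_i=-\gamma\,[Ds_i+o(1)],\qquad D=\frac{\Phi m}{m_*\sigma},\tag{11}$$

where $\sigma\in[c,1]$ depends on $r$ but not on $i$. This is the mechanism of selection. The colder bath repairs vertical chains, and so acts as a staggered field proportional to $\gamma m$.

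Next we show that the flow reaches the set

$$\mathcal B=\{|\xi|^2\le A^2M\gamma^2\},$$

where $A$ is a large constant depending only on $\beta$. We have $\dot F=\sum j_i\xi_i$, and every term is at most $C\gamma^2$ by (9). Call a bond central if the interval between $\lambda_i$ and $\lambda_{i+1}$ meets $[-4\beta-1,4\beta+1]$. On such a bond $\max(a_i^+,a_i^-)\ge c$, so

$$j_i\xi_i\le-c\min(\xi_i^2,1)+C\gamma^2 .$$

At half filling some $\lambda_i\ge-4\beta$ and some $\lambda_i\le4\beta$. Going around the ring, either some central bond has $|\xi_i|\ge1/(2M)$, or all bonds are central and have $|\xi_i|<1/(2M)$. In both cases

$$\dot F\le-cM\gamma^2\qquad\text{outside }\mathcal B.\tag{12}$$

Since $F$ is bounded, the flow reaches $\mathcal B$ in a bounded time.

In $\mathcal B$ the fields $\lambda_i$ differ from each other by at most $AM|\gamma|$. Since $\sum r_i=0$ and $P(\lambda)\ge P(0)$, we get $F\le\lambda\cdot r\le AM^2|\gamma|=O(M^{-3})$. Equation (10) therefore applies and gives $\lambda\cdot r=Mhm/2+O(M^{3/4}|\gamma|)$. With Lemma 2,

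$$F+\tfrac12M(m_*|h|-hm)\le o(M|\gamma|).$$

Because $|h|\le A|\gamma|/2$ and $|m|\le m_*+o(1)$, it follows that throughout $\mathcal B$

$$F=o(M|\gamma|),\qquad |h|(m_*-|m|)\le o(|\gamma|),\qquad hm\ge-o(|\gamma|).\tag{13}$$

In the expansions below we write $Q=|\xi|^2+M\gamma^2$.

We can now prove part (a), beginning with the cost of leaving a vertical phase. Fix $0<\varepsilon\le m_*/4$ and define

$$\kappa=\frac{\gamma\Phi}4,\qquad \ell=\frac{\kappa M\varepsilon}4,\qquad K_\pm=\frac F2+\frac{\kappa M}4(m_*\mp m).$$

On $\{K_+\le2\ell\}$ we have $m\ge m_*-2\varepsilon$ and $F=O(M\gamma)$, so (11) applies. The generator maps $e^{LK_+}$ to $Le^{LK_+}\mathcal H$, up to a correction to $\mathcal H$ that vanishes as $L\to\infty$. Here, with $p_i=\xi_i/2-\kappa s_i$,

$$\mathcal H=\sum_i\left[a_i^+(e^{p_i}-1)+a_i^-(e^{-p_i}-1)\right]=4\sum_i\sqrt{a_i^+a_i^-}\,\sinh\frac{p_i}2\,\sinh\frac{p_i-\xi_i-d_i}2 .$$

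Inserting (11) gives

$$\mathcal H/\sigma=-\tfrac14|\xi|^2+M\left[\kappa^2+\gamma D(h-\kappa)\right]+o(Q).\tag{14}$$

Outside $\mathcal B$ this is negative if $A$ is large. Inside $\mathcal B$, the condition $\ell\le K_+\le2\ell$ and (13) imply $m_*/2\le m\le m_*-\varepsilon/2$. Then $h=o(\gamma)$ and $\gamma D\ge2\kappa$, so the bracket is at most $-\kappa^2+o(\gamma^2)$.

Thus $\mathcal H<0$ on $\{\ell\le K_+\le2\ell\}$. On $\{K_+\le\ell\}$ the generator applied to $e^{LK_+}$ is at most $C_MLe^{L\ell}$. Dynkin's formula, stopped when $K_+$ first exceeds $2\ell$, shows that from any state with $K_+\le\ell$,

$$\text{Prob}(K_+\text{ exceeds }2\ell\text{ before time }t)\le(1+C_MLt)\,e^{-L\ell}.\tag{15}$$

The same holds for $K_-$.

Entering a vertical phase is much cheaper. Follow the flow until it reaches $\mathcal B$, where by symmetry we may assume $m\ge0$. From that time on, multiply the rates $a_i^\pm$ by $e^{\pm\theta\gamma s_i/2}$, with a small fixed $\theta>0$. Along the modified flow, the function $G=F-\theta\gamma Mm/4$ satisfies

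$$\dot G/\sigma=-|\xi-\theta\gamma s|^2+\gamma DM(2h-\theta\gamma)+o(Q).\tag{16}$$

Initially $G\le o(M\gamma)$ by (13). While $G$ stays below its initial value, we have $m\ge-o(1)$ and $F=O(M\gamma)$. So (16) remains valid and $D\ge-o(1)$.

Outside $\mathcal B$ the right side of (16) is at most $-M\gamma^2$. Inside $\mathcal B$, if $m\le m_*-\varepsilon/2$, then $h=o(\gamma)$. Since $|\xi-\theta\gamma s|^2\ge M(2h-\theta\gamma)^2$, the right side is then at most $-\theta^2\gamma^2M/2$.

But $G\ge-\theta\gamma M/4$. Within a time $C/(\theta\gamma)$ the modified flow must therefore reach a point of $\mathcal B$ with $m\ge m_*-\varepsilon/2$. At this point $K_+\le\ell/2+o(M\gamma)<\ell$.

The modified process follows this flow with probability $\tilde p\to1$ as $L\to\infty$. Its relative entropy $S$ with respect to the true process grows at a rate at most $CLM\theta^2\gamma^2$, so $S\le CLM\theta\gamma$. Choose $\theta$, depending only on $\beta$ and $\varepsilon$, so that $S\le L\ell/4$. The entropy inequality bounds the true probability of the same event from below by $\exp[-(S+\ln2)/\tilde p]$. Hence, from any initial state, the process enters $\{\min K_\pm\le\ell\}$ within a time $\tau$ independent of $L$, with probability at least $e^{-L\ell/2}$.

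Now start the process from $\pi$ and run it for the time $t=e^{3L\ell/4}$. The probability that it never enters this set is at most $(1-e^{-L\ell/2})^{\lfloor t/\tau\rfloor}\to0$. By (15), the probability that it enters and later leaves $\{\min K_\pm\le2\ell\}$ also tends to zero. By stationarity,

$$\pi(\min K_\pm\le2\ell)\to1\qquad(L\to\infty).$$

On $\{K_+\le2\ell\}$, Eq. (10) gives $m_*-2\varepsilon\le m\le m_*+o(1)$ and $w_{V_0}\ge1-2\varepsilon/m_*-o(1)$. Translation by one column exchanges $K_+$ and $K_-$, so the two sets have equal probability. Since $\varepsilon$ is arbitrary, Lemma 1 and the equivalence of ensembles prove part (a).

For $\gamma<0$ the unmodified flow is enough. By (12) and (13) it enters and stays in the set $\{F\le\max_{\mathcal B}F\}$, on which $F=o(M|\gamma|)$. There the function $G'=F+|\gamma|Mm^2/8$ obeys

$$\dot G'/\sigma=-|\xi|^2-2M|\gamma|(D+m)h-M\gamma^2Dm+o(Q).$$

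Outside $\mathcal B$ this is at most $-M\gamma^2$. Inside $\mathcal B$, (11) and (13) bound it by $-cM\gamma^2[m^2-o(1)]$. Thus $G'$ decreases at a rate bounded away from zero whenever $G'\ge\varepsilon^2M|\gamma|/4$. After a bounded time, $m^2\le2\varepsilon^2$ on every trajectory. The law of large numbers and stationarity give part (b), which completes the proof of Theorem 2.

In summary, we have proved that the chains of the two-temperature lattice gas follow the hotter direction in two opposite regimes. When the perpendicular bath is very cold, this holds on every even torus of at least $4\times6$ sites, for the original rates and for any parallel temperature. Near equilibrium, where linear stability cannot choose between the orientations, it holds in the thermodynamic limit with fast parallel jumps. There a temperature difference exponentially small in the width already expels the perpendicular chains, and the limiting state is identified exactly.

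We have not proved order in the thermodynamic limit for $\Gamma=1$ or for a fixed temperature difference, and our methods do not locate the critical line. For these questions the approximations and simulations of Refs. [6,7] remain the available evidence.

**References**

[1] S. Katz, J. L. Lebowitz, and H. Spohn, J. Stat. Phys. **34**, 497 (1984).

[2] Z. Cheng, P. L. Garrido, J. L. Lebowitz, and J. L. Vallés, Europhys. Lett. **14**, 507 (1991).

[3] E. L. Præstgaard, B. Schmittmann, and R. K. P. Zia, Eur. Phys. J. B **18**, 675 (2000).

[4] A. Sadiq and K. Binder, J. Stat. Phys. **35**, 517 (1984).

[5] G. Szabó, A. Szolnoki, and T. Antal, Phys. Rev. E **49**, 299 (1994).

[6] A. Szolnoki and G. Szabó, arXiv:cond-mat/9509079.

[7] A. Szolnoki, G. Szabó, and O. G. Mouritsen, Phys. Rev. E **55**, 2255 (1997).

[8] H. van Beijeren and L. S. Schulman, Phys. Rev. Lett. **53**, 806 (1984).

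[9] J. Krug, J. L. Lebowitz, H. Spohn, and M. Q. Zhang, J. Stat. Phys. **44**, 535 (1986).

[10] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, New York, 1984).

[11] G. Ellison, Rev. Econ. Stud. **67**, 17 (2000).

[12] C. Maes, K. Netočný, and W. O'Kelly de Galway, arXiv:1309.6184.

[13] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); M. Zahradník, Commun. Math. Phys. **93**, 559 (1984); C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 10.

[15] T. G. Kurtz, J. Appl. Probab. **7**, 49 (1970).
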